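\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large\bf Herrero's Approximation Problem in Finite Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
There is a constant $c>0$ with the following property. For every $\epsilon>0$
there are contractive matrices $T_n$ whose infinite multiples are
$\epsilon$-close to block diagonal operators with a common bound on the block
size, although no finite multiples of them are $c$-close to such operators. The
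obstruction is an infinite family of independent indices. It also shows that
finite dimensional approximants in $B(H)$ cannot be transferred, with any
control on the error, to a stably finite $C^*$-algebra.
\end{abstract}

\parskip2mm

\section{Introduction}

Say that an operator has {\em block size at most $l$} if it is an orthogonal
direct sum of operators on spaces of dimension at most $l$. Herrero's problem
asks which quasidiagonal operators are norm limits of operators of finite block
size or, equivalently, of operators generating finite dimensional
$C^*$-algebras (cf.\ [DHS]). Szarek showed that some are not [Sz], and
Voiculescu observed that exactness of $C^*(T)$ is necessary [Vo1]. Building on
a theorem of Dadarlat [Da], Brown proved that exactness is also sufficient [Br].

The approximants of Dadarlat and Brown come from Voiculescu's Weyl-von Neumann
Theorem, and so rely on infinite multiplicity. The main problem left is to find
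them in a finite setting. Its best known form is the AF embedding problem of
[BK]: does every separable, exact, quasidiagonal $C^*$-algebra embed in an AF
algebra? This is true for traceless algebras [Ga], and for algebras which have
a faithful amenable trace and satisfy the universal coefficient theorem (UCT)
[Sc1]. The recent survey [Sc2] lists approximation in $B(H)$ as one of two
general results on the problem.

One may therefore hope for a transfer principle: if $T$ is within $\epsilon$ of
block size $k$ after taking infinitely many copies, then finitely many copies
should do, with an error that tends to zero with $\epsilon$ and a block size
depending only on $k$ and $\epsilon$. We show that this is false. Write
$T^{(p)}$ for the direct sum of $p\le\infty$ copies of $T$, and
$S\approx_\epsilon T$ if $\|USU^*-T\|\le\epsilon$ for some unitary $U$.

\begin{theorem}
There is a constant $c>0$ such that for every $\epsilon>0$ there are matrices
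$F,S_1,S_2,\ldots$ of norm at most one with the following properties.
\begin{enumerate}
\item If $S$ is any countable direct sum of the $S_n$, with repetitions
allowed, then $S\oplus F^{(\infty)}\approx_\epsilon F^{(\infty)}$.
\item For every $l$ there is an $n_0$ such that, for all $n\ge n_0$ and all
integers $p\ge1$ and $q\ge0$, the matrix $S_n^{(p)}\oplus F^{(q)}$ is at
distance at least $c$ from every matrix of block size at most $l$.
\end{enumerate}
\end{theorem}

The matrices in the abstract are $T_n=S_n\oplus F$. Since $q$ is arbitrary, the
failure in (2) is not caused by a shortage of copies of $F$. The obstruction is
$K$-theoretic, and it can be made to survive in every stably finite algebra.

\begin{theorem}
With the same $c$, for every $\epsilon>0$ there are a separable, unital,
quasidiagonal $C^*$-subalgebra $A$ of the hyperfinite ${\rm II}_1$ factor
${\cal R}$ and a contraction $T\in A$ with the following properties.
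\begin{enumerate}
\item In every faithful unital representation of $A$ on a separable Hilbert
space, $T$ is within $\epsilon$ of an operator generating a finite dimensional
$C^*$-algebra.
\item In every stably finite $C^*$-algebra $B\supset A$, for instance in
${\cal R}$, the element $T$ is at distance at least $c$ from every finite
dimensional subalgebra, and indeed from every separable nuclear subalgebra
satisfying the UCT.
\end{enumerate}
\end{theorem}

We have not been able to reach $\epsilon=0$. The algebras $A$ are not exact, and
the AF embedding and UCT problems remain open. What the theorems rule out is
solving the first problem by converting a single approximant in $B(H)$, however
accurate, into one in a stably finite algebra.

Our invariants count the eigenvalues of $\sum a_i\otimes b_i$ above a spectral
gap, as does the index of almost commuting unitaries (cf.\ [EL]). Matrices of
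bounded size can produce only finitely many independent invariants of this kind.
Representations of a Kazhdan group produce infinitely many. They were first
applied to approximation problems by Voiculescu [Vo2] and Wassermann [Wa], where
they obstruct approximation already in $B(H)$. Our task is to hide them inside
approximate direct summands of the multiples of one matrix. For this we label
the edges of an expander by elements of a linear Kazhdan group, so that the
labels are locally random but have product one around every cycle. Gromov
obtained labellings of this kind by small cancellation [Gr], and the spectral
projections of expanders were used in $K$-theory in [HLS]. We need infinitely
many finite quotients of the group, so we give an algebraic construction. It
uses a space of matrices built from the Hadamard code, an idea taken from
Golowich's Grassmannian expanders [Go].

\section{Proofs of Main Results}

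Let $e_{ij}(\cdot)$ denote the elementary $3\times3$ matrices over a ring and
$EL_3$ the group they generate. The group
$\Gamma=EL_3(\F\langle t_1,t_2,t_3\rangle)$ is generated by the set $\Sigma$ of
the $24$ involutions $e_{ij}(1)$, $e_{ij}(t_k)$. By Ershov and Jaikin-Zapirain
[EJ], $EL_3$ of a finitely generated unital ring has property (T). So there is a
$C_0\ge1$ such that for every unitary representation $\sigma$ of $\Gamma$ and
every vector $\xi$,
\begin{equation}\label{T}
{\rm dist}(\xi,\ \sigma(\Gamma)\mbox{-fixed vectors})\le
C_0\max_{g\in\Sigma}\|\sigma(g)\xi-\xi\|.
\end{equation}

Fix $r\ge2$ and let $V=\F^r$, with dual $V^*$. Let
$W=\bigoplus_{\alpha\in V^*}W_\alpha$, where $W_\alpha=\F^{r+6}$. Put
$\Lambda={\rm End}(W)$, and let $q_\alpha\in\Lambda$ be the coordinate
projections. Let
$$K=EL_3(\Lambda)=GL_3(\Lambda),\qquad
G=EL_3(\Lambda[t])=SL_{3\dim W}(\F[t]).$$
The ring $\Lambda$ has two generators, so both groups are quotients of $\Gamma$.
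Let $G_1$ be the kernel of the map $G\to K$ given by $t\mapsto0$. Define a
homomorphism $w:V\to G$ by
$$w(v)=e_{12}(tD(v)),\qquad D(v)=\sum_\alpha\alpha(v)q_\alpha .$$
For $0\ne\beta\in V^*$ let $K_\beta$ be the group of elements of $K$ which
commute with $w(\ker\beta)$. Letting $GL(V)$ permute the $W_\alpha$ shows that
the $w(v)$, $v\neq0$, are conjugate under $K$, and so are the $K_\beta$. The
symbol $\E$ denotes a uniform average. The first part of the next lemma adapts
the spectral measure proof of relative property (T) (cf.\ [Sh]).

\begin{lemma}
{\rm (1)} Let $\sigma$ be a unitary representation of $K$ and $P_\beta$ the
projection onto the $K_\beta$-fixed vectors. Every vector $\xi$ is within
$24C_0\delta$ of a $K$-fixed vector, where
$\delta^2=\E_{\beta\ne0}\|\xi-P_\beta\xi\|^2$.

{\rm (2)} If $\sigma$ is a unitary representation of $G$ with no nonzero
$G_1$-fixed vector and $v\neq0$, then
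$\E_{k\in K}\,\sigma(k^{-1}w(v)k)\le1-1/(8C_0^2)$.
\end{lemma}

{\noindent\it Proof.} (1) Every $K_\beta$ contains $e_{12}(\Lambda)$,
$e_{13}(\Lambda)$, $e_{32}(\Lambda)$, $e_{31}(\Lambda q_0)$ and
$e_{23}(q_0\Lambda)$. These elements therefore move $\xi$ by at most $2\delta$.
The group $K_\beta$ also contains ${\rm diag}(a,a,1)$ for all $a$ in
$$L_\beta=\prod_{\{\alpha,\alpha+\beta\}}GL(W_\alpha\oplus W_{\alpha+\beta}).$$

For $y\in\Lambda$ let $p_y$ be the spectral projection of the abelian group
$e_{31}(\Lambda)$ for the character $e_{31}(z)\mapsto(-1)^{{\rm tr}(zy)}$. Put
${\rm supp}\,y=\{\alpha:q_\alpha y\neq0\}$. Let $\Pi=1-p_0$, let $\Pi'$ be the
sum of the $p_y$ with $0\in{\rm supp}\,y$, and let $\Pi_\beta$ be the sum of the
$p_y$ for which ${\rm supp}\,y$ is not invariant under translation by $\beta$.
A nonempty proper subset of $V^*$ is moved by at least half of the nonzero
translations, so
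$$\Pi\le\Pi'+2\,\E_\beta\Pi_\beta .$$
Since $1-\Pi'$ is the projection onto the $e_{31}(\Lambda q_0)$-fixed vectors,
$\|\Pi'\xi\|\le\delta$.

The function $y\mapsto\|p_yP_\beta\xi\|$ is invariant under $y\mapsto ay$,
$a\in L_\beta$. Fix $y$ and choose $a$ at random. If a column of $y$ has a
nonzero component in $W_\alpha\oplus W_{\alpha+\beta}$, then $a$ maps that
component to a uniformly random nonzero vector. One of its two halves vanishes
with probability at most $2^{-r-5}$. There are $2^{r-1}$ pairs, so
${\rm supp}\,ay$ is $\beta$-invariant with probability at least $63/64$. Hence
$\|\Pi_\beta P_\beta\xi\|\le\frac18\|\Pi P_\beta\xi\|$, which gives
$\|\Pi_\beta\xi\|\le\frac18\|\Pi\xi\|+\frac98\|\xi-P_\beta\xi\|$. Therefore
$$\|\Pi\xi\|^2\le\delta^2+\tfrac1{16}\|\Pi\xi\|^2+\tfrac{81}{16}\delta^2,$$
so $\|\Pi\xi\|\le3\delta$, and $e_{31}(\Lambda)$ moves $\xi$ by at most
$6\delta$. The same argument with the sets $\{\alpha:yq_\alpha\ne0\}$ applies to
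$e_{23}(\Lambda)$. Finally $e_{21}(z)=[e_{23}(z),e_{31}(1)]$ moves $\xi$ by at
most $24\delta$. Now apply (\ref{T}).

(2) Let $\xi$ be a unit vector on which the operator has expectation $1-\eta$.
Let $\rho$ be the left regular representation of $K$, pulled back to $G$. The
unit vector $|K|^{-1/2}\sum_k\sigma(k)\xi\otimes\delta_k$ is $K$-fixed for
$\sigma\otimes\rho$, and $w(v)$ moves it by $\sqrt{2\eta}$. The idempotents
$D(v)$ and $1-D(v)$ have equal rank, so every $e_{ij}(t)$ is a product of two
$K$-conjugates of $w(v)$. Thus the image of $\Sigma$ moves the vector by at most
$2\sqrt{2\eta}$. As $\sigma\otimes\rho$ has no nonzero fixed vector, (\ref{T})
gives $2C_0\sqrt{2\eta}\ge1$. $\Box$

A {\em coloured graph} will be a finite set $X$ with four involutions
$x\mapsto sx$, $s=0,1,2,3$. The pairs $\{x,sx\}$ with $sx\ne x$ are the
$s$-edges. For an edge $e$ let $d(x,e)$ be the distance from $x$ to the nearer
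endpoint. Once a radius $R$ is fixed, ${\cal E}(x)$ denotes the set of $0$-edges
with $d(x,e)\le R$. Translation by $u\in V$ on $\ell^2(V)$ is denoted $\tau_u$.

\begin{lemma}
There is a $\kappa>0$ such that for every integer $R\geq1$ there are an $r$, a
coloured graph $X$, a map $k:X\to K$, and a functional $\beta_e\in V^*$ for each
$0$-edge $e$, with the following properties.
\begin{enumerate}
\item The Laplacian $\sum_s(1-s)$ is at least $\kappa$ on the orthogonal
complement of the constants in $\ell^2(X)$.
\item Each ball of radius $R+2$ contains at most half of $X$ and spans a tree.
The $\beta_e$ on its $0$-edges are linearly independent.
\item Put $\phi(x,v)=w(v)k(x)$. If $e=\{x,sx\}$ is a $0$-edge, then
$\phi(sx,v)\phi(x,v)^{-1}$ depends on $v$ only through $\beta_e(v)$. Along the
other edges $k$ is constant.
\item Put $V_x=\bigcap_{e\in{\cal E}(x)}\ker\beta_e$. For every unitary
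representation $\sigma$ of $G$ with no nonzero $G_1$-fixed vector,
$$\E_{x\in X}\,\E_{u\in V_x}\ \tau_u\otimes\sigma\big(k(x)^{-1}w(u)k(x)\big)
\le1-\kappa .$$
\end{enumerate}
\end{lemma}

{\noindent\it Proof.} We take a random replacement product (cf.\ [HLW]) and
delete a few vertices. Let $\tilde X$ consist of the tuples $x=(k,\beta,g,i)$
with $k\in K$, $0\neq\beta\in V^*$, $g\in K_\beta$ and
$i\in\{\pm1,\ldots,\pm N\}$, and put $k(x)=k$. Join $(k,\beta,g,i)$ to
$(gk,\beta,g^{-1},-i)$ by a $0$-edge $e$ with $\beta_e=\beta$. On each fibre of
$k(\cdot)$ let the colours $1,2,3$ be independent uniformly random perfect
matchings. Property (3) holds because $w(v)gw(v)^{-1}$ depends only on
$\beta(v)$.

{\it Expansion.} By Friedman's theorem [Fr], the union of three independent
random perfect matchings has second eigenvalue at most $2.9$ with probability
tending to one as the number of vertices grows. Suppose this holds on each
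fibre. Let $\bar f$ be the fibrewise mean of a function $f$ on $\tilde X$, and
use normalized $L^2$-norms. Then $\|f-\bar f\|$ is at most an absolute constant
times $\max_s\|f\circ s-f\|$, and hence so is $\|\bar f\circ0-\bar f\|$. For the
regular representation of $K$ we have
$$\|\bar f\circ0-\bar f\|^2=2\,\E_\beta\|\bar f-P_\beta\bar f\|^2 .$$
Lemma 2.1(1) now shows that $\tilde X$ has a spectral gap independent of $r$ and
$N$. By the discrete Cheeger inequalities (cf.\ [HLW]) there is an absolute
$h>0$ such that at least $h|S|$ edges leave each set $S$ with
$|S|\le|\tilde X|/2$.

{\it Local statistics.} Fix $r$ and let $N\to\infty$. Explore the balls of
radius $R+3$ around two independent random vertices, revealing the matchings one
edge at a time. With probability $1-O(1/N)$ no vertex is met twice. Each new
edge of colour $1$, $2$ or $3$ leads to coordinates $(\beta,g)$ which are
uniform, given the past, up to an error $O(1/N)$. So in the limit the two
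labelled balls are independent trees. In each, the $\beta_e$ are independent and
uniform in $V^*\setminus\{0\}$, and the value of $k$ at the root is uniform and
independent of them. By Chebyshev's inequality the empirical distribution of the
labelled balls of $\tilde X$ converges in probability to this law.

Fix a small absolute constant $\delta>0$. We draw two conclusions, which hold
with high probability if first $r$ and then $N$ are large. First, let $B$ be the
set of vertices whose ball of radius $R+2$ does not span a tree or carries
dependent functionals. Then $|B|\le\delta|\tilde X|$, since the size of a ball
is bounded in terms of $R$.

Second, define $\tilde V_x$ as in (4), but in $\tilde X$. For uniform
$x\in\tilde X$ and $u\in\tilde V_x$, the limiting law of $(k(x),u)$ is the
product of the uniform measure on $K$ and a $GL(V)$-invariant measure on $V$.
The mass of the latter at $0$ tends to zero as $r\to\infty$. The operator
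$\E_{u\ne0}\tau_u$ has eigenvalues $1$ and $-1/(2^r-1)$. Hence by Lemma 2.1(2),
simultaneously for all $\sigma$ as in (4),
\begin{equation}\label{avg}
\E_{x\in\tilde X}\,\E_{u\in\tilde V_x}\ \tau_u\otimes
\sigma\big(k(x)^{-1}w(u)k(x)\big)\le1-1/(8C_0^2)+\delta .
\end{equation}

{\it Deleting vertices.} Choose $S\subset\tilde X\setminus B$ of largest
cardinality such that $|S|\le|\tilde X|/2$ and at most $h|S|/2$ edges join $S$
to $X=\tilde X\setminus(B\cup S)$. Then $h|S|/2\le4|B|$. Suppose that a nonempty
$S'\subset X$ with $|S'|\le|X|/2$ were joined to $X\setminus S'$ by at most
$h|S'|/2$ edges. Maximality would give $|S\cup S'|>|\tilde X|/2$, while expansion
would give $h|S'|/2\le4|B\cup S|$. These are incompatible for small $\delta$. So
$X$ has expansion at least $h/2$, and $|X|\ge(1-O(\delta))|\tilde X|$.

Let the involutions fix the vertices of $X$ whose partners were deleted. The
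Cheeger inequalities give (1), and (2) and (3) hold by construction when $N$ is
large. The inner averages in (4) and (\ref{avg}) are projections, and the first
is dominated by the second because $\tilde V_x\subset V_x$. So the left side of
(4) is at most $|\tilde X|/|X|$ times that of (\ref{avg}). This proves (4) for
small $\delta$. $\Box$

We may assume $\kappa\le1/(2C_0^2)$. Put
$$d=29,\qquad\lambda=28-\kappa^2/2,\qquad\gamma=\kappa^2/4 .$$
For $d$-tuples $\ba,\bb$ of self-adjoint operators let
$Y(\ba,\bb)=\sum_ia_i\otimes b_i$. For matrices, let $\nu(\ba,\bb)$ be the number
of eigenvalues of $Y(\ba,\bb)$ greater than $\lambda$, counted with
multiplicity. Direct sums and compressions of tuples are taken entrywise, and
the norm of a tuple is the largest norm of an entry.

\begin{proposition}
For every $\epsilon>0$ there are $d$-tuples $\bff$, $\bs_n$, $\bb_n$ $(n\ge1)$
of self-adjoint contractive matrices such that
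\begin{enumerate}
\item[(a)] $\bs_n\oplus\bs_n'\approx_\epsilon\bff^{(m_n)}$ for some integer
$m_n$ and some tuple $\bs_n'$;
\item[(b)] for all $n$ and $j$, the spectra of $Y(\bff,\bb_j)$ and
$Y(\bs_n,\bb_j)$ do not meet $(\lambda-\gamma,\lambda+\gamma)$;
\item[(c)] $\nu(\bs_n,\bb_j)\neq0$ if and only if $n=j$.
\end{enumerate}
\end{proposition}

{\noindent\it Proof.} Choose an integer $\ell$ such that $\eta=2/\sqrt\ell$
satisfies $2\eta\le\epsilon$ and $5\eta\le\gamma$. Put $M=\ell4^\ell$ and apply
Lemma 2.2 with $R=\ell M$.

{\it The tuples.} Take distinct irreducible polynomials $f_n\neq t$ in $\F[t]$.
Let $\pi_n$ be a nontrivial irreducible representation of $G$ which factors
through reduction modulo $f_n$. By the Chinese Remainder Theorem, $G_1$ maps
onto the product of any two of these finite special linear groups. So
$\pi_n\otimes\bar\pi_j$ has no nonzero $G_1$-fixed vector for $n\ne j$. Apply
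the same argument to the quotient $SL_3(\F[t])$ of $\Gamma$, with many
polynomials of one degree. This gives pairwise inequivalent irreducible
representations $\theta_x$, $x\in X$, of $\Gamma$ on a common finite dimensional
space $L$.

If $s=0$ and $e=\{x,sx\}$ is an edge, put $\beta(x,s,v)=\beta_e(v)$, and let
$g(x,s,i)$ be the value of $\phi(sx,v)\phi(x,v)^{-1}$ when $\beta_e(v)=i$.
Otherwise put $\beta(x,s,v)=0$ and $g(x,s,i)=1$. For a finite dimensional
unitary representation $\pi$ of $G$ define a tuple $\ba^\pi$ on
$\ell^2(X)\otimes\ell^2(V)\otimes L\otimes H_\pi$ by
\begin{align*}
a_{s,i}(\delta_x\otimes\delta_v\otimes\zeta\otimes\xi)&=
1_{\beta(x,s,v)=i}\ \delta_{sx}\otimes\delta_v\otimes\zeta\otimes
\pi(g(x,s,i))\xi,\\
a_g(\delta_x\otimes\delta_v\otimes\zeta\otimes\xi)&=
\delta_x\otimes\delta_v\otimes\theta_x(g)\zeta\otimes\xi .
\end{align*}
Here $(s,i)$ is one of $(0,0),(0,1),(1,0),(2,0),(3,0)$, and $g\in\Sigma$. These
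are $29$ self-adjoint contractions. Conjugating by the multiplication operator
$\pi(\phi(x,v))$ shows that $\ba^\pi\cong(\ba^1)^{(\dim\pi)}$, where $1$ is the
trivial representation. To define $\bb_j$, use the same formulas with
$\pi=\pi_j$, omit the factor $\ell^2(V)$ and the indicator, and take complex
conjugates.

{\it The spectral gap.} Put $\sigma=\pi\otimes\bar\pi_j$. The operator
$Y=Y(\ba^\pi,\bb_j)$ is the sum of the $28$ self-adjoint unitaries
$U_s=\sum_ia_{s,i}\otimes b_{s,i}$ and $U_g=a_g\otimes b_g$. Let ${\cal D}$ be
the space fixed by all $U_g$. By Schur's Lemma it consists of the vectors whose
two $X$-coordinates agree and whose $L\otimes\bar L$-component is the canonical
vector. By (\ref{T}), $\sum_g(1-U_g)\ge\kappa$ on ${\cal D}^\perp$. The $U_s$
preserve ${\cal D}$. Identifying ${\cal D}$ with the functions
$\zeta:X\times V\to H_\sigma$, we have
$$(U_s\zeta)(sx,v)=\sigma\big(\phi(sx,v)\phi(x,v)^{-1}\big)\zeta(x,v).$$
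So on ${\cal D}$ the operator $28-Y$ is unitarily equivalent to a direct sum of
copies of the Laplacian of $X$. Its kernel consists of the functions
\begin{equation}\label{flat}
\zeta(x,v)=\sigma(\phi(x,v))\zeta_0(v).
\end{equation}
If $Q$ is the projection onto this kernel, then $28-Y\ge\kappa(1-Q)$. Hence for
any projection $P$ on the space of $\ba^\pi$, the compression to its range
satisfies
\begin{equation}\label{comp}
Y(P\ba^\pi P,\bb_j)\le28-\kappa\big(1-\|Q(P\otimes1)Q\|\big).
\end{equation}

{\it The tuples $\bs_n$.} For a set $I$ of $0$-edges let
$\chi_I(v)=(-1)^{\sum_{e\in I}\beta_e(v)}$ and
$${\cal H}(x,I)=\delta_x\otimes\chi_I\otimes L\otimes H_\pi .$$
By Lemma 2.2(2), the spaces ${\cal H}(x,I)$ with $I\subset{\cal E}(x)$ are
mutually orthogonal. Let $P$ be the projection onto their sum, and put
$\bs_n=P\ba^{\pi_n}P$. At the vertex $x$ the projection $P$ is
$\E_{u\in V_x}\tau_u$. Since
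$\phi(x,v)^{-1}\phi(x,v+u)=k(x)^{-1}w(u)k(x)$, formula (\ref{flat}) identifies
$Q(P\otimes1)Q$ with the operator in Lemma 2.2(4). By (\ref{comp}),
$Y(\bs_n,\bb_j)\le28-\kappa^2$ for $n\ne j$. For $n=j$, a nonzero constant
function with $\sigma(G)$-fixed value lies in the ranges of both $Q$ and
$P\otimes1$, so $28$ is an eigenvalue. This proves (c).

{\it The tuple $\bff$.} For a $0$-edge $e$ let $X_e=\{x:1\le d(x,e)\le R\}$. Let
$P_e$ be the projection onto the sum of the ${\cal H}(x,I)$ with $x\in X_e$ and
$e\in I\subset{\cal E}(x)$. Put
$$\bff^\pi=\ba^\pi\oplus\bigoplus_eP_e\ba^\pi P_e,\qquad\bff=\bff^1 .$$
We claim that $\bff^\pi\cong\bff^{(\dim\pi)}$. For $x\in X_e$ let $x_e$ be the
endpoint of $e$ nearer to $x$, and put $\psi(x,v)=\phi(x,v)\phi(x_e,v)^{-1}$.
This is the product of the labels along the geodesic from $x_e$ to $x$. It
therefore depends on $v$ only through the $\beta_{e'}(v)$ with
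$e'\in{\cal E}(x)\setminus\{e\}$. The range of $P_e$ at $x$ consists of
$\chi_{\{e\}}$ times all functions of these same variables. So multiplication by
$\pi(\psi(x,v))$ on $X_e\times V$ commutes with $P_e$. Adjacent vertices of $X_e$
have the same $x_e$, by the tree condition. Hence this multiplication conjugates
$P_e\ba^\pi P_e$ to $(P_e\ba^1P_e)\otimes1$, which proves the claim.

A function (\ref{flat}) has the same norm at every vertex, and
$|X_e|\le|X|/2$. So $\|Q(P_e\otimes1)Q\|\le1/2$, and by (\ref{comp}) the spectrum
of $Y(\bff,\bb_j)$ lies in
\begin{equation}\label{spec}
(-\infty,28-\kappa^2]\cup\{28\}.
\end{equation}

{\it An approximate intertwiner.} For $I\subset{\cal E}(x)$ give an extra symbol
$*$ the weight $M$, give each $e\in I$ the weight $d(x,e)$, and give all other
$0$-edges the weight zero. Let $m(x,I)$ be the total weight and $p(x,I)$ the
resulting probability vector. Define an isometry $J$ from the range of $P$ to
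the space of $\bff^\pi$ by
$$J\xi=p_*(x,I)^{1/2}\xi\oplus\bigoplus_ep_e(x,I)^{1/2}\xi,\qquad
\xi\in{\cal H}(x,I).$$
It intertwines the entries indexed by $\Sigma$ exactly. We show that it
intertwines the other five up to $\eta$.

Write $1_{\beta(x,s,v)=i}=\frac12(1\pm(-1)^{\beta(x,s,v)})$. This expresses
$a_{s,i}$ as the average of two unitaries. Each of them, say $Z$, maps
${\cal H}(x,I)$ onto ${\cal H}(sx,I')$, where $I'$ differs from $I$ at most in the
edge $\{x,sx\}$. Different spaces ${\cal H}(x,I)$ have orthogonal images. It is
therefore enough to estimate
$$JPZP-\Big(Z\oplus\bigoplus_eP_eZP_e\Big)J$$
on a single ${\cal H}(x,I)$ with $I\subset{\cal E}(x)$.

Suppose first that $I'\subset{\cal E}(sx)$. Then the norm in question is
$\|p(sx,I')^{1/2}-p(x,I)^{1/2}\|_2$ with some coordinates omitted. (If $P_e$
kills ${\cal H}(sx,I')$, then both $e$-components vanish.) The edge $\{x,sx\}$
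has weight zero at both vertices, and every other edge of $I$ changes its weight
by at most one. At most $4^\ell$ of the $0$-edges have $d(x,e)<\ell$, so
$|I|\le4^\ell+m(x,I)/\ell\le2m(x,I)/\ell$. Thus
$$\|p(sx,I')^{1/2}-p(x,I)^{1/2}\|_2^2\le\|p(sx,I')-p(x,I)\|_1\le
\frac{2|I|}{m(x,I)}\le\frac4\ell=\eta^2 .$$

Suppose next that $I'\not\subset{\cal E}(sx)$. The functionals on
${\cal E}(x)\cup{\cal E}(sx)$ are independent, so $P$ and all the $P_e$ kill
${\cal H}(sx,I')$. The norm in question is then $p_*(x,I)^{1/2}$. Some edge of
$I$ has distance $R$ from $x$, so this is at most $(M/R)^{1/2}\le\eta$.

Now take $\pi=\pi_n$, and let $\bs_n'$ be the compression of $\bff^\pi$ to the
orthogonal complement of the range of $J$. The estimate just proved gives
$\bs_n\oplus\bs_n'\approx_{2\eta}\bff^\pi$, which is (a). It also shows that every
eigenvalue of $Y(\bs_n,\bb_j)$ is within $5\eta\le\gamma$ of the set
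(\ref{spec}). This gives (b). $\Box$

We pass to single operators by a standard device. Let $u_{ij}$ be the matrix
units of $M_d$. For a $d$-tuple $\ba$ of self-adjoint contractions put
$$T(\ba)=\frac1{3d+3}\Big(\sum_{i=1}^du_{ii}\otimes(3i+a_i)+
\sqrt{-1}\sum_{i<d}(u_{i,i+1}+u_{i+1,i})\otimes1\Big).$$
This is a contraction. The map $\ba\mapsto T(\ba)$ respects direct sums and
unitary equivalence, and does not increase distances. The $u_{ii}\otimes1$ are
spectral projections of the real part for disjoint closed intervals, so
$C^*(T(\ba))$ contains all the $u_{ij}\otimes1$ and $1\otimes a_i$. Apply this to
the universal tuple. We obtain self-adjoint $*$-polynomials $p_i$ without
constant term such that $\|p_i(T(\ba))-1\otimes a_i\|\le\gamma/(8d)$ for every
$\ba$. By uniform continuity there is an absolute constant $c>0$ such that
\begin{equation}\label{c}
\|T'-T(\ba)\|<c\quad\Longrightarrow\quad
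\|p_i(T')-1\otimes a_i\|\le\gamma/(4d)\quad(1\le i\le d).
\end{equation}

{\noindent\bf Proof of Theorem 1.1.} Apply Proposition 2.3 with $\epsilon/2$,
and put $F=T(\bff)$ and $S_n=T(\bs_n)$. Let $\bs$ be a countable direct sum of
the $\bs_n$, and $\bs'$ the corresponding sum of the $\bs_n'$. Then
$$\bs\oplus\bff^{(\infty)}\approx_{\epsilon/2}
\bs\oplus(\bs\oplus\bs')^{(\infty)}\cong(\bs\oplus\bs')^{(\infty)}
\approx_{\epsilon/2}\bff^{(\infty)},$$
which proves (1).

For (2), write $\nu(\ba)$ for the sequence $(\nu(\ba,\bb_j))_{j\ge1}$. Let
${\cal B}_l$ be the set of tuples $\ba$ of self-adjoint matrices, of size at most
$l$ and norm at most $2$, such that no $Y(\ba,\bb_j)$ has an eigenvalue within
$\gamma/2$ of $\lambda$. Two members of ${\cal B}_l$ of the same size and at
distance less than $\gamma/(2d)$ have the same $\nu$. By total boundedness, $\nu$
takes finitely many values on ${\cal B}_l$. Let ${\cal V}_l$ be the finite
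dimensional rational vector space spanned by these values and $\nu(\bff)$.

Suppose that $T'$ has block size at most $l$ and
$\|T'-S_n^{(p)}\oplus F^{(q)}\|<c$. By (\ref{c}) and (b), the tuple
$(p_i(T'))_i$ is a direct sum of members of ${\cal B}_l$, and its $\nu$ equals
$dp\,\nu(\bs_n)+dq\,\nu(\bff)$. Hence $\nu(\bs_n)\in{\cal V}_l$. By (c) the
$\nu(\bs_n)$ are linearly independent, so this happens for only finitely many
$n$. $\Box$

{\noindent\bf Proof of Theorem 1.2.} Take the matrices just constructed, with
$\epsilon/2$ in place of $\epsilon$. Put $S_0=F$ and $\bs_0=\bff$, and let $k_n$
be the size of $S_n$. Choose increasing primes $q_i$, $i\geq1$, larger than
$2^{i+1}$, $k_0$ and $d\,\nu(\bs_{2i},\bb_{2i})$. Put
$$t_0=1/2,\qquad t_{2i}=1/q_i,\qquad t_{2i-1}=2^{-i-1}-1/q_i .$$
These are positive rationals with sum one. Let ${\cal Q}\subset{\cal R}$ be the
universal UHF algebra. Choose orthogonal projections $z_n\in{\cal Q}$ of trace
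$t_n$, and unital embeddings $\iota_n:M_{k_n}\to z_n{\cal Q}z_n$. With
$Z_n=z_0+\cdots+z_n$, define
$$T=\sum_{n\geq0}\iota_n(S_n)\in{\cal R},\qquad
I=\overline{\bigcup_nZ_n{\cal Q}Z_n},\qquad A=C^*(T,1,I).$$
Then $A$ is the closure of the increasing union of the algebras
$$Z_n{\cal Q}Z_n\oplus C^*((1-Z_n)T,1-Z_n).$$
The second summand is residually finite dimensional, so $A$ is quasidiagonal.

The ideal $I$ is essential and simple, and has no minimal projections. So the
image of a faithful representation of $A$ contains no nonzero compact operators.
By Voiculescu's Theorem, any two faithful unital representations of $C^*(T,1)$ on
separable spaces with this property are approximately unitarily equivalent. Since
$(\bigoplus_{n\ge0}S_n)^{(\infty)}\approx_{\epsilon/2}F^{(\infty)}$, we obtain
(1).

For (2), let $a_i=\sum_n\iota_n(1\otimes s_{n,i})\in C^*(T)$. Let $D$ be the
unital $C^*$-algebra generated by the entries of $\bb=\bigoplus_j\bb_j$. By (b),
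the spectrum of $Y(\ba,\bb)\in A\otimes_{\min}D$ misses
$(\lambda-\gamma,\lambda+\gamma)$. Let $Q$ be its spectral projection for
$(\lambda,\infty)$, and $Q_j$ the image of $Q$ under the $j$-th coordinate
representation of $D$. By (c), $Q_j$ is supported on $z_0+z_j$, so it is a matrix
over $I$. Its class in $K_0(I)=\mathbb{Q}$ is
$$x_j=d\,\nu(\bff,\bb_j)\,t_0/k_0+d\,\nu(\bs_j,\bb_j)\,t_j/k_j .$$
The denominator of $x_{2i}$ is divisible by $q_i$, so the group generated by the
$x_j$ is not finitely generated. A nonzero projection over a stably finite
algebra has nonzero $K_0$-class. Hence $K_0(I)\to K_0(B)$ is injective.

Suppose that $C\subset B$ is separable, nuclear and satisfies the UCT, and that
$T'\in C$ has $\|T'-T\|<c$. By (\ref{c}), the element
$Y((p_i(T'))_i,\bb)\in C\otimes D$ is within $\gamma/4$ of $Y(\ba,\bb)$. Its
spectral projection $Q'$ for $(\lambda,\infty)$ is therefore homotopic to $Q$ in
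$B\otimes_{\min}D$. The K\"unneth theorem [RS] gives an exact sequence
$$0\to K_*(C)\otimes K_*(D)\to K_*(C\otimes D)\to
{\rm Tor}(K_*(C),K_*(D))\to0 .$$
The last group is torsion, so $N[Q']$ is a finite sum of products for some
$N\ge1$. Apply the coordinate representations of $D$, which kill $K_1(D)$. We
find that the images of all the $Nx_j$ lie in one finitely generated subgroup of
$K_0(B)$. This is a contradiction. $\Box$

Brown's proof begins with Kirchberg's theorem that quotients of exact
$C^*$-algebras are exact. The two results together show that a quasidiagonal
direct summand of an operator with Herrero approximants has such approximants
itself. Our matrices show that this statement is not stable under small errors.

\begin{corollary}
For every $\epsilon>0$ there is a block diagonal contraction $S$ which is at
distance at least $c$ from all operators generating finite dimensional
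$C^*$-algebras, but is a direct summand of a contraction within $\epsilon$ of
such an operator.
\end{corollary}

{\noindent\bf Proof.} Take $S=\bigoplus_{n\geq1}S_n$. The second assertion is
Theorem 1.1(1). Suppose that $\|T'-S\|<c$ and $C=C^*(T')$ is finite dimensional.
Form the spectral projections $Q_j$ and $Q_j'$ from $S$ and $T'$ as above. The
Davis--Kahan inequality gives $\|Q_j-Q_j'\|\le(\gamma/4)/(7\gamma/4)=1/7$. By
(c), $Q_j$ is nonzero and supported on the $j$-th summand. So $Q_j'$ has finite
rank, and its entries are compact operators in $C$. Hence $Q_j'\le P\otimes1$,
where $P$ is the finite rank unit of the ideal of compact operators in $C$. It
follows that $\|(P\otimes1)Q_j\|\ge6/7$ for all $j$. This is impossible, since the
projections onto the summands tend strongly to zero. $\Box$

In particular $C^*(S)$ is not exact, by [Br], and so neither is the algebra $A$
of Theorem 1.2. The corollary uses the vanishing of $\nu(\bs_n,\bb_j)$ for
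$n\ne j$. The proof of Theorem 1.1(2) uses less, namely a uniform spectral gap and
the linear independence of the sequences $\nu(\bs_n)$. The last step in the proof
of Theorem 1.2 shows that tuples with these two properties generate an algebra
for which the K\"unneth formula fails. We do not know whether that algebra can be
exact.

\end{document}
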